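# Tight Bounds for Multi-Pattern Document Indexing and Set Intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Afshani and Nielsen proved that a pointer machine that reports the $t$ documents containing two patterns, or the $t$ elements common to two sets, in time $Q+O(t)$ needs $n^{2-o(1)}/Q$ space. We extend this to any number $d$ of patterns and any cost $\alpha$ per reported element, with the optimal exponent. In particular, $SQ^{d-1}\ge n^{d-o(1)}$ for fixed $d$ and $\alpha=o(\log n)$.

We then determine the lower-order term in several settings. The loss of $2^{\Theta(\sqrt{\log(n/Q)})}$ in their bound is real for random queries with many patterns, and for two patterns when several copies of an input are stored together. With blocks of $\log n$ elements it disappears, and we obtain bounds that are tight up to constant factors. We also find the exact semi-group trade-off and give an exponential lower bound for gapped patterns. The lower-order term for two patterns and a single input on a pointer machine remains open.

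## 1 Introduction

A basic task in information retrieval is to index documents so that those matching several patterns can be listed quickly. For two patterns, Afshani and Nielsen [2] gave a pointer machine lower bound that is within a factor $n^{o(1)}$ of the known trade-off. We ask what happens with more patterns and with more time per reported element, and how much of the factor $n^{o(1)}$ is real.

In *$d$-set intersection* ($d$-SI), the input consists of $M\le n$ sets $R_1,\dots,R_M$ of total size at most $n$. A query $q=(i_1,\dots,i_d)\in[M]^d$ asks for $\mathrm{out}(q)=R_{i_1}\cap\dots\cap R_{i_d}$.

In the *$d$-pattern problem* ($d$P), the input is a collection of documents of total length at most $n$. A query has $d$ patterns, each required or forbidden according to an arbitrary fixed choice. For $d=2$ this covers the problems 2P, FP and 2FP of [2].

Throughout, $t$ is the output size, $S$ is the space, $Q\le n$ is a positive integer, $m=n/(dQ)$, and logarithms are binary. A $d$-SI structure has *average* query time $Q+\alpha t$ if, on every input, a uniformly random query takes expected time at most $Q+\alpha\,\mathbb E[t]$.

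### 1.1 New and Previous Results

| Problem | Query bound | Space | Assumptions |
|---|---|---|---|
| $d$-SI, $d$P | $Q+\alpha t$ | $\ge Q\big(m/(2^{O(\sqrt{\alpha\log m})}\log Q)\big)^d$ | PM, any $d$ (Thm 1) |
| $d$-SI | $O(Q+\alpha t)$ on average | $Q\big(m/2^{\Theta(\sqrt{\alpha\log m})}\big)^d$ | PM, $d\ge1+\sqrt{(\log m)/\alpha}$ (Thm 2) |
| $d$-SI | $O((Q+t)/B)$ | $\Theta\big(n+Q(n/(Q\log(Q/B)))^d\big)$ | Blocks of size $B\ge\log n$ (Thm 3) |
| $d$-SI, many copies | $O(Q+t)$ | $Q(n/Q)^d/2^{\Theta(\sqrt{\log(n/Q)})}$ per copy | PM (Thm 4) |
| $d$-SI (searching) | $O(Q)$ | $\Theta\big(n+(n/(Q\log n))^d\big)$ | Semi-group (Thm 5) |
| $\kappa$-GPI | $Q+O(t)$ | $n^{\Omega((T\gamma^\kappa\log n/Q)^{1/\kappa})}$ | PM (Thm 6) |

*Table 1. PM denotes the pointer machine. In the last four rows, $d$ and $\kappa$ are fixed. The theorems state the parameter ranges.*

#### 1.1.1 Reporting Queries

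**Previous Results.** Ferragina et al. [8] introduced 2P, and Cohen and Porat [6] gave linear-space structures for 2-SI. For fixed $d$, storing the answers for all large sets gives time $O(Q+t)$ and space $O(n^d/Q^{d-1})$; see also [14]. Lu and Tao [11] study keyword search with more than two keywords and argue optimality from conjectures.

The closest earlier result is the main theorem of [2]. On a pointer machine, with $d=2$ and time $Q+O(t)$,
$$SQ=\Omega\Big(n^2\big/\big(2^{O(\sqrt{\log(n/Q)})}\log^2 n\big)\Big).$$
Goldstein et al. [9] conjectured $SQ=\tilde\Omega(n^2)$ for the RAM. A recent preprint of Smith [12] refutes that conjecture by a polynomial factor, so some restriction on the model is needed. We know of no earlier unconditional super-quadratic bound for $d\ge3$.

**Our Results.** Theorem 1 contains the bound of [2] as the case $d=2$, $\alpha=O(1)$. For $m=n^{\Omega(1)}$ and $\alpha=o(\log n)$ it gives $S\ge Qm^{(1-o(1))d}$, which is exponential in $n^{\Omega(1)}$ when $d=n^{\Omega(1)}$. For $d$-SI, both the exponent and the condition on $\alpha$ are optimal.

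Three further theorems concern the lower-order terms.

- With many patterns, Theorem 2 matches Theorem 1 on average, including the factor $2^{\Theta(\sqrt{\alpha\log m})}$.
- With blocks of at least $\log n$ elements, Theorem 3 gives the space up to a constant factor, even when random access is free.
- For every fixed $d$, including $d=2$, Theorem 4 shows that the factor $2^{\Theta(\sqrt{\log(n/Q)})}$ is correct when space is amortized over copies of the input.

We do not prove $SQ\ge n^2/\mathrm{polylog}\,n$ for a single input on a pointer machine. For $d=2$ and $\alpha=O(1)$, our worst-case bound in that model has the same strength as that of [2]. Theorem 4 shows that no argument that is additive over disjoint copies can close this gap, and the standard frameworks are additive.

#### 1.1.2 Searching Queries

**Previous Results.** In the searching variant, elements have weights in a semi-group and a query asks for the total weight of its output. Dietz et al. [7] studied offline and dynamic versions. For the static problem with $d=2$, the bound $SQ^2=\Omega(n^2/\log^4n)$ is proved in [2].

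**Our Results.** We raise this to $SQ^2=\Omega(n^2/\log^2n)$, extend it to every fixed $d$, and give a matching structure for $d$-SI for all $Q$.

#### 1.1.3 Gapped Pattern Indexing

**Previous Results.** In $\kappa$-GPI, the input is a dictionary of total length at most $n$. Each entry consists of $\kappa+1$ strings separated by gaps of length between $0$ and $\gamma$. A query is a text of length $T$ and asks for the entries that occur in it. By [2], a search time slightly below $T\gamma^\kappa$ requires space $n^{\Omega(\log^{1/(2\kappa)}n)}$.

**Our Results.** For fixed $\kappa$ we obtain a lower bound for the whole range $T\log n\le Q\le T\gamma^\kappa$. At its lower end the space is $n^{\Omega(\gamma)}$, which is exponential when $\gamma=n^{\Omega(1)}$.

### 1.2 Technical Preliminaries

**The Models.** We use the pointer machine of [2, 4, 5]. A structure is a rooted directed graph of out-degree two, and each cell stores at most one element. A query follows pointers from the root and must visit a copy of every output element. Space is the number of cells, and time is the number of visited cells.

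In the *block model* (the indexability model of [10]), a structure is a collection of blocks, each with at most $B$ elements. A query reads arbitrary blocks whose union contains its output. Space is $B$ times the number of blocks.

In the *semi-group model* [4], a structure stores sums of weights. A query adds stored sums whose supports lie inside its output and together cover it. Space counts stored sums, and time counts the sums used.

In all three models, deciding what to read is free. Our upper bounds are stated in the same models as our lower bounds.

**Known Frameworks.** The next lemma is the argument of Chazelle and Rosenberg [4, 5], in the measure form of Afshani [1]. As in [2], the cost per element is kept explicit.

**Lemma 1.** *Let $q$ be a random query to a pointer machine structure with $S$ cells. Let $a\ge1$, let $\beta\ge1$ be an integer, and let $t_0\ge\beta$. Suppose that*

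1. *with probability at least $1/4$, the query has $t\ge t_0$ outputs and visits at most $at$ cells;*
2. *every fixed set of $\beta$ elements lies in the output with probability at most $v$.*

*Then $S\ge t_0/(v\,2^{23a\beta})$.*

*Proof.* Take a query as in the first condition and a spanning tree of its visited cells, directed away from the root. Mark one cell for each output. Repeatedly cut off a lowest subtree with at least $\beta$ marks. Each piece has fewer than $2\beta$ marks, and fewer than $\beta$ marks remain at the end. So there are at least $t/(3\beta)$ pieces, and at least $t/(6\beta)$ of them have at most $6a\beta$ cells. Select $\beta$ marked cells in each of these small pieces.

A small piece and its selection are described by its root and three bits per cell in preorder: one for each pointer and one for being selected. Hence, over all queries, at most $S2^{18a\beta}$ different $\beta$-sets are selected. Counting the expected number of them inside the output gives $t_0/(24\beta)\le S2^{18a\beta}v$. Finally, $24\beta\le2^{5\beta}$. ∎

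**Our Techniques.** The lower bounds for $d$-SI use random sets, as in [2, 7]. We allow the density to approach one, and we bound the sharing of sets of every size at once. The upper bounds split elements by frequency, which is standard (see, e.g., [12]). They then use subset tables in the style of [3], with a table size adapted to each frequency. Theorem 4 is a mass production result in the spirit of Uhlig [13].

## 2 The Reporting Lower Bound

**Theorem 1.** *There is an absolute constant $c$ with the following property. Let $d\ge2$, $\alpha\ge1$, $Q\ge d\log n$ and $m\ge2$. A pointer machine structure for $d$-SI or $d$P with query time $Q+\alpha t$ uses, on some input,*
$$S\ \ge\ Q\left(\frac{m}{2^{c\sqrt{\alpha\log m}}\,\log Q}\right)^{d}.$$
*For $d$-SI, this holds even if only the average query time is bounded.*

**The Documents.** We construct sets $R_1,\dots,R_M\subseteq[D]$ with $MD\le n$. For $d$P, element $x$ becomes a document of $M$ characters. Its $i$-th character is $\mathbf i^+$ if $x\in R_i$, and $\mathbf i^-$ otherwise.

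**The Queries.** Requiring $\mathbf i^+$ and forbidding $\mathbf i^-$ both select $R_i$. Thus every version of $d$P can express every query in $[M]^d$, and it suffices to treat $d$-SI.

**Analysis.** One lemma supplies the hard inputs for all three models.

**Lemma 2.** *Let $0<\delta<1$ and $\theta=\delta^d$, and let $D\ge64/\theta$ and $M\ge d/\theta$ be integers. Suppose that $0<\eta\le1$ and $\xi>0$ satisfy $\Pr[\mathrm{Bin}(b,\delta)\ge\eta b]\le2^{-\xi b}$ for all $b\ge1$. Put*
$$\beta=\max\{2,\lceil 2\log(eM/d)/\xi\rceil\}.$$
*There are sets $R_1,\dots,R_M\subseteq[D]$ such that a uniformly random query $q$ satisfies:*

*(a) $t\ge\theta D/2$ with probability at least $1/2$.*

*(b) $\mathbb E[t]\le12\theta D$.*

*(c) For every $X\subseteq[D]$ with $|X|\ge\beta$,*
$$\Pr\big[\,|X\cap\mathrm{out}(q)|\ge\eta|X|\,\big]\le\left(\frac{d+(4/\xi)\log(eD/|X|)}{M}\right)^d .$$

*Proof.* Put each element in each set independently with probability $\delta$.

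A fixed query with $d'$ distinct indices has output size $\mathrm{Bin}(D,\delta^{d'})$, with mean at least $\theta D\ge64$. By Chebyshev's inequality, this size is below $\theta D/2$ with probability at most $1/16$. By Markov's inequality, (a) fails with probability at most $1/8$.

Each index of a random query repeats an earlier one with conditional probability at most $d/M$. Since $d(1/\delta-1)\le1/\theta$,
$$\mathbb E\big[\delta^{d'-d}\big]\le\Big(1+\frac dM\Big(\frac1\delta-1\Big)\Big)^d\le e^{d/(\theta M)}\le e .$$
Thus (b) fails with probability at most $e/12<1/4$.

For $\beta\le b\le D$, let $\ell=\max\{d,\lceil(4/\xi)\log(eD/b)\rceil\}$. The probability that some $b$-set has at least $\eta b$ elements in each of $\ell$ of the sets is at most
$$(eD/b)^b\,(eM/d)^\ell\,2^{-\xi b\ell}\ \le\ 2^{-\xi b\ell/4}\ \le\ e^{-b}.$$
Here we used $\log(eM/d)\le\xi b/2$ and $\log(eD/b)\le\xi\ell/4$. The sum over $b\ge2$ is less than $1/4$. If none of these events occurs, then (c) holds, because the event in (c) forces all $d$ indices into a fixed collection of fewer than $\ell$ indices.

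The three failure probabilities sum to less than one. ∎

*Proof of Theorem 1.* Let $\rho=\sqrt{\alpha\log m}\ge1$. If $m\le2^{2\rho+8}$ and $c\ge10$, the claimed bound is at most $Q$. An input with a query of output size $Q$ then proves it.

Otherwise, apply Lemma 2 with
$$\delta=2^{-\rho/d},\quad \eta=1,\quad \xi=\rho/d,\quad D=\lceil2^{\rho+6}Q\rceil,\quad M=\lfloor n/D\rfloor .$$
We have $\theta=2^{-\rho}$ and $M\ge dm/2^{\rho+8}\ge d/\theta$, so the lemma applies. Since $eM/d\le m$ and $\rho\le\log m$, we also have $\beta\le3d(\log m)/\rho\le3Q$.

Put $t_0=\theta D/2\ge32Q$. By (b), the expected query time is at most $25\alpha t_0$. The time is therefore at most $100\alpha t_0$ with probability at least $3/4$. Together with (a), this gives the first condition of Lemma 1 with $a=100\alpha$.

Since $\log(eD)=O(\rho\log Q)$, property (c) gives the second condition with
$$v=\big(2^{\rho+O(1)}(\log Q)/m\big)^d .$$
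Finally, $a\beta=O(\alpha d(\log m)/\rho)=O(d\rho)$. Lemma 1 completes the proof. ∎

**Consequences.** For fixed $d$ and $\alpha=o(\log n)$, we obtain $SQ^{d-1}\ge n^{d-o(1)}$. The condition on $\alpha$ cannot be weakened. A balanced tree over each set uses linear space and reaches all outputs in time $O((t+1)\log n)$.

For constants $\sigma,\tau>0$ with $\sigma+\tau<1$, we have $n^\sigma t^\tau\le n^{\sigma/(1-\tau)}+t$. Hence query time $O(n^\sigma t^\tau+t)$ requires
$$S\ge n^{\,d-(d-1)\sigma/(1-\tau)-o(1)} .$$
The case $d=2$, $\sigma=\tau$ is the second assertion of the main theorem of [2].

## 3 A Matching Upper Bound for Many Patterns

**Theorem 2.** *Let $Q\ge d\log n$, $m\ge2$, $1\le\alpha\le\log m$ and $d\ge1+\sqrt{(\log m)/\alpha}$. Then $d$-SI has a pointer machine structure with average query time $O(Q+\alpha t)$ and space*
$$Q\big(O(m)/2^{\sqrt{\alpha\log m}/4}\big)^d .$$

If also $\log Q\le2^{\sqrt{\alpha\log m}}$ and $m$ is large, Theorems 1 and 2 show that the optimal space is $Q(m/2^{\Theta(\sqrt{\alpha\log m})})^d$.

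**Tables.** A *table of order $s\le d$* stores the intersection for every nonempty collection of at most $s$ indices. Each intersection occupies the leaves of a balanced tree, and a balanced directory leads to these trees.

Suppose there are at most $d\mu$ sets, where $1\le\mu\le m$. The number of collections of at most $s$ indices is at most $\sum_{i\le s}(d\mu)^i/i!\le e^d\mu^s$. A stored copy of an element is determined by one membership pair and at most $s-1$ further indices. The table therefore has size
$$O(n\,e^d\mu^{s-1}),\tag{1}$$
and its directory has depth $O(d\log n)=O(Q)$.

The standard structure scans a query set of size at most $Q$ if there is one. Otherwise it uses a table of order $d$ on the at most $dm$ larger sets. By (1), it has worst-case time $O(Q+t)$ and space $Q\cdot O(m)^d$. So the exponent in Theorem 1 is optimal for every $d$.

*Proof of Theorem 2.* Let $\rho=\sqrt{\alpha\log m}$, so that $\alpha\le\rho\le\log m$. There are three cases.

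If $M\ge n/Q$, we store the sets as lists and scan $R_{i_1}$. Its expected size is at most $Q$.

If $M\le2^{-\rho}n/Q$, we use a table of order $d$, with $\mu=m/2^\rho$.

Otherwise, let $r=\lfloor\alpha(d-1)/\rho\rfloor$. The hypotheses give $1\le r\le d-1$. We use a table of order $d-r$, with $\mu=m$. A query ignores its last $r$ indices, goes to the tree for the others, and follows the paths to its outputs.

Suppose this tree has $t'$ leaves. It has $O(1+t'/2^\alpha)$ nodes of height greater than $\alpha$, and each output has $O(\alpha)$ other ancestors. The time is therefore $O(Q+t'/2^\alpha+\alpha t)$.

Let $p_x$ be the fraction of the sets that contain $x$. Then
$$\mathbb E[t]=\sum_xp_x^d,\qquad \mathbb E[t']=\sum_xp_x^{d-r},\qquad \sum_xp_x\le n/M\le2^\rho Q .$$
If $p_x\ge2^{-\alpha/r}$, then $p_x^{d-r}\le2^\alpha p_x^d$. Otherwise,
$$p_x^{d-r}\le p_x\,2^{\alpha-\alpha(d-1)/r}\le p_x\,2^{\alpha-\rho}.$$
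Hence $\mathbb E[t']\le2^\alpha(\mathbb E[t]+Q)$, which proves the time bound.

In the last case $m^r\ge2^{\rho(d-1)/2}$. By (1), the space in all three cases is $O(ne^d(m/2^{\rho/2})^{d-1})$. Substituting $n=dQm$ and using $d-1\ge d/2$ gives the claim. ∎

## 4 An Exact Bound with Blocks

**Theorem 3.** *Fix $d\ge2$, and let $B\ge\log n$ and $Q\ge2B$. In the block model, the optimal space for $d$-SI with $O((Q+t)/B)$ reads per query is*
$$\Theta\left(n+Q\Big(\frac{n}{Q\log(Q/B)}\Big)^d\right).$$
*The second term is also a lower bound for $d$P.*

*On a pointer machine with $Q\ge\log^2n$, $d$-SI can be solved in worst-case time $O(Q+t)$ and space $O(n+Q(n/(Q\log Q))^d)$.*

The last assertion accounts for the factor $\log Q$ in Theorem 1. For fixed $d$ and $\alpha$, the remaining gap for $d$-SI is thus $2^{O(\sqrt{\log(n/Q)})}$.

### 4.1 The Lower Bound

A single set of $n$ elements gives $S=\Omega(n)$. For the second term we may assume that $n/Q$ exceeds a large constant.

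Suppose a query makes at most $\alpha(Q+t)/B$ reads, for a constant $\alpha\ge1$. Apply Lemma 2 with
$$\eta=1/(4\alpha),\quad\delta=2^{-3/\eta},\quad\xi=2,\quad D=\lceil64Q/\delta^d\rceil,\quad M=\lfloor n/D\rfloor .$$
This is valid because $\Pr[\mathrm{Bin}(b,\delta)\ge\eta b]\le2^b\delta^{\eta b}=2^{-2b}$. Also, $\beta\le\log n\le B$. Pad every block to exactly $B$ distinct elements of $[D]$.

At least half of the queries have $t\ge Q$, and such a query reads at most $2\alpha t/B$ blocks. The blocks containing fewer than $\eta B$ outputs supply at most $t/2$ outputs in total. So at least $Q/(2B)$ blocks contain $\eta B$ or more outputs.

By (c), a fixed block contains that many outputs with probability at most $(O(\log(Q/B))/M)^d$. The number of blocks is therefore
$$\Omega\big((Q/B)(M/\log(Q/B))^d\big),$$
and $M=\Theta(n/Q)$. ∎

### 4.2 The Upper Bound

Call a set *large* if it has more than $Q$ elements. There are at most $h=n/Q$ large sets. A query involving any other set is answered by scanning that set.

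**Lemma 3.** *For every integer $b\ge1$, there are lists of total length $O(n+Q(h/b)^d)$ such that the output of any query on large sets is a disjoint union of at most $2^{5bd}$ of the lists.*

*Proof.* Let $f(x)$ be the number of large sets containing $x$. For the elements with $f(x)\le h/2^b$, keep one list per query. These lists have total length
$$\sum_{x:\,f(x)\le h/2^b} f(x)^d\le n(h/2^b)^{d-1}=O(Q(h/b)^d).$$

For $0\le j<b$, let $U_j$ consist of the elements with $h/2^{j+1}<f(x)\le h/2^j$. Then $|U_j|\le2^{j+1}Q$. Put $c_j=\lceil b/(j+1)\rceil$, and partition the large sets into groups of $c_j2^j$ sets, the last possibly smaller.

For $x\in U_j$ and each group, split the sets of that group containing $x$ into as few *chunks* of at most $c_j$ sets as possible. In total, $x$ has at most $2h/(c_j2^j)+1$ chunks. For every ordered $d$-tuple of its chunks, insert $x$ into a list indexed by $j$ and that tuple. Since $d\ge2$, the total length is
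$$O\Big(n+\sum_j2^jQ\Big(\frac{h(j+1)}{b\,2^j}\Big)^d\Big)=O(n+Q(h/b)^d).$$

For every $j$, a query reads the lists whose $s$-th chunk contains $R_{i_s}$ for all $s$. These lists contain only outputs, and each output in $U_j$ occurs in exactly one of them. A group has at most $(e2^j)^{c_j}\le2^{4b}$ possible chunks. So the query reads at most $b2^{4bd}+1\le2^{5bd}$ lists. ∎

In the block model, take $b=\max\{1,\lfloor\log(Q/B)/(5d)\rfloor\}$ and pack the lists consecutively. A query reads $O(Q/B)$ lists and hence $O((Q+t)/B)$ blocks.

On a pointer machine, take $b=\max\{1,\lfloor(\log Q)/(10d)\rfloor\}$ and put a balanced directory over the nonempty lists. Locating the $O(\sqrt Q)$ lists costs $O(\sqrt Q\log n)=O(Q)$. This proves Theorem 3. ∎

## 5 Many Copies of One Input

In the *$r$-copy* version of $d$-SI, each element $x$ has distinct copies $(x,1),\dots,(x,r)$. A query $(q,s)$ asks for $\mathrm{out}(q)\times\{s\}$. As before, $n$ is the size of one copy and $h=n/Q$.

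**Theorem 4.** *Fix $d\ge2$, and let $Q\ge\log n$, $h\ge2$ and $r=2^{\lfloor\sqrt{\log h}\rfloor}$. The $r$-copy problem has a pointer machine structure with worst-case time $O(Q+t)$ and total space $O(Qh^d)$. If $h\ge2^{(\log\log n)^2}$, the optimal space per copy is*
$$Qh^d/2^{\Theta(\sqrt{\log h})}.$$

*Proof.* For the lower bound, repeat the proof of Theorem 1 with $s$ chosen uniformly. The value $v$ is divided by $r$, so the bound is multiplied by $r$. The assumption on $h$ absorbs the factor $\log^dQ$.

For the upper bound, store the input sets separately for each copy. This takes $O(rn)=O(Qh^d)$ space and handles all queries involving a set that is not large.

Call an element *rare* if it lies in at most $h/r$ large sets. For every copy and every query on large sets, store the rare outputs in a list, omitting empty lists. This takes $O(rn(h/r)^{d-1})=O(Qh^d)$ space.

At most $rQ$ elements are not rare. Let $L=\lceil(\log r)/2\rceil$, and divide these elements into at most $Q/L+1$ windows of at most $rL$ elements. A *pack* is a nonempty subset of a window with at most $L$ elements. A window has at most $(er)^L=O(2^{\log^2r})=O(h)$ packs.

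For each pack, build a balanced *selector* tree with $r$ leaves. Its $s$-th leaf leads to a list holding copy $s$ of the pack. All selectors and their lists together take $O((Q/L+1)\cdot h\cdot rL)=O(rn)$ space.

The non-rare outputs of a query $q$ are a disjoint union of at most $(Q+t)/L+1$ packs. For each $q$ on large sets, store one list of pointers to the selectors of these packs. *This list is shared by all copies.* The output sizes of these at most $h^d$ queries sum to at most $nh^{d-1}=Qh^d$. The pointer lists therefore take $O(Qh^d)$ space.

A query locates its lists through balanced directories in time $O(\log n)$. Each pack then costs $O(\log r+L)=O(L)$, so the total time is $O(Q+t)$. ∎

Consider any lower bound argument whose conclusion is multiplied by $r$ when the input is replaced by $r$ disjoint copies. Lemma 1 is such an argument. By Theorem 4, for 2-SI it cannot prove more than $n^2/(Q\,2^{\Omega(\sqrt{\log(n/Q)})})$, whichever hard input is chosen.

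## 6 An Exact Bound in the Semi-Group Model

**Theorem 5.** *Fix $d\ge2$. For every $Q$, the optimal space for the searching variant of $d$-SI with query time $O(Q)$ is*
$$\Theta\left(n+\Big(\frac{n}{Q\log n}\Big)^d\right).$$
*The second term is also a lower bound for $d$P.*

### 6.1 The Lower Bound

An input of $n$ disjoint singletons gives $S\ge n$. For the second term we may assume that $n/(Q\log n)$ exceeds a large constant.

Suppose each query uses at most $\alpha Q$ sums, for a constant $\alpha\ge1$. Apply Lemma 2 with
$$\delta=1/2,\quad\eta=\xi=1,\quad D=\lceil2^{d+6}\alpha Q\log n\rceil,\quad M=\lfloor n/D\rfloor .$$
Then $\beta\le2\log n$. For a query with $t\ge\theta D/2$, sums with fewer than $\beta$ terms cover at most $\alpha Q\beta\le t/2$ outputs. The larger sums must cover the rest.

Let $X$ range over the supports of the stored sums with $|X|\ge\beta$. By (a) and (c),
$$\frac{\theta D}{8}\le\sum_X|X|\Pr[X\subseteq\mathrm{out}(q)]\le\frac{O(S)}{M^d}\max_{1\le b\le D}b\log^d\frac{eD}{b}=O\Big(\frac{SD}{M^d}\Big).$$
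Hence $S=\Omega(M^d)$, as claimed. ∎

### 6.2 The Upper Bound

We may assume $Q\le n^{1-1/d}$, since the bound is already linear there. Put $b=\max\{1,\lfloor(\log n)/(4d)\rfloor\}$ and $z=n/(Qb)$. Our target is space $O(n+z^d)$. All decompositions below are disjoint, so they work in any commutative semi-group.

Suppose first that $Q\le\log n$. Split every set of size at most $Qb$ into at most $Q$ parts of at most $b$ elements, and store all subset sums of each part. This takes $n2^b=O(z^d)$ space and answers any query involving such a set. There are at most $z$ other sets, and we store all answers for them.

Now let $Q>\log n$. Let $U_0$ contain the elements that lie in more than $z$ sets. For $j\ge1$, let $U_j$ contain those that lie in more than $z/2^j$ and at most $z/2^{j-1}$ sets. Then $|U_j|\le Qb2^j$. Write $t_j(q)=|\mathrm{out}(q)\cap U_j|$.

For $j\ge1$ we have $\sum_qt_j(q)\le n(z/2^{j-1})^{d-1}$. The number of queries with $t_j(q)>Qb2^{-j/2}$ for some $j\ge1$ is therefore at most
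$$z^d\sum_{j\ge1}2^{j/2-(j-1)(d-1)}=O(z^d).$$
Store their answers. Every other query satisfies $t_j(q)\le Qb2^{-j/2}$ for all $j\ge0$.

Store all single weights. They handle the classes $j\ge b$, which contain $O(Qb2^{-b/2})=O(Q)$ outputs in total.

For $j<b$, put $c_j=\lceil b/(j+1)\rceil$ and split $U_j$ into windows of $c_j4^j$ elements, the last possibly smaller. There are at most $Q(j+1)2^{-j}+1$ windows, and hence $O(Q)$ over all $j$. In each window, store the sum of every nonempty subset of at most $c_j$ elements. A window needs at most $(e4^j)^{c_j}\le2^{4b}=O(n^{1/d})$ sums, so the total is $O(n)$.

For these classes, a query uses at most
$$\sum_{j<b}\Big(\frac{t_j(q)}{c_j}+Q(j+1)2^{-j}+1\Big)=O(Q)$$
sums. This proves Theorem 5. ∎

## 7 Gapped Pattern Lower Bound

**Theorem 6.** *Fix $\kappa\ge1$ and let $n$ be large. Suppose $\gamma\ge2$, $(\kappa+1)\gamma\le T\le n^{1/(2\kappa+2)}$ and $T\log n\le Q\le T\gamma^\kappa$. A pointer machine structure that answers $\kappa$-GPI queries on texts of length $T$ in time $Q+O(t)$ needs space*
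$$n^{\Omega\left((T\gamma^\kappa\log n/Q)^{1/\kappa}\right)}.$$

**The Queries.** Let $k=\kappa+1$ and $N=\lfloor(n/k)^{1/k}\rfloor$. Take disjoint alphabets $A_1,\dots,A_k$ of $N$ letters each, and put $g=\lfloor\gamma/2\rfloor$.

A random text consists of $\lfloor T/(kg)\rfloor$ segments, padded to length $T$ with an extra letter. Each segment has $k$ consecutive runs of $g$ letters, the $s$-th run taken from $A_s$. Over the whole text, the letters of each alphabet are drawn uniformly without replacement.

There are $W=\Theta(T\gamma^\kappa)$ ways to choose a segment and one letter from each of its runs. They give distinct tuples, each with gaps of length at most $\gamma$.

**The Dictionary.** Include each tuple of $A_1\times\dots\times A_k$ as a gapped pattern independently with probability $p=\min\{1,Q/W\}$. The total length is at most $n$.

**Analysis.** Put $t_0=pW/2=\Theta(Q)$. As in Lemma 2(a), with probability at least $7/8$ over the dictionary, at least half of the texts have $t\ge t_0$. Such texts visit at most $at$ cells, for a constant $a$.

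Let $\varepsilon=1/(276a)$. For a sufficiently small constant $c>0$, put
$$w=\lfloor c((\log N)/p)^{1/\kappa}\rfloor,\qquad\beta=\lceil\varepsilon w\log N\rceil .$$
For large $n$ we have $w\ge1$ and $\beta\le2\varepsilon w\log N$. Since $Q\ge T\log n$, we have $w=O(c\gamma)$ and therefore $\beta\le t_0$. Also,
$$ew^kp/\beta\le ec^\kappa/\varepsilon\le2^{-2/\varepsilon}.$$
The probability that some $w$ letters support $\beta$ dictionary entries is thus at most
$$(kN)^w(ew^kp/\beta)^\beta\le(kN)^wN^{-2w}<1/2 .$$

Fix a dictionary with both properties. Any $\beta$ of its entries use more than $w$ distinct letters. They all occur in a random text with probability at most $(T/N)^w\le N^{-w/3}$. Lemma 1 gives
$$S\ge N^{w/3-46a\varepsilon w}=N^{w/6},$$
which is the claimed bound. ∎

To use the alphabet $\{0,1,\#\}$ of [2], write each letter as $\#$ followed by a fixed-length binary code. This multiplies $n$, $T$ and $\gamma$ by $\Theta(\log n)$.

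## 8 Conclusions

We have found the optimal space exponent for any number of patterns, and the lower-order terms in several settings. Three questions remain.

1. For two sets and one copy, is the pointer machine space $n^2/(Q\,\mathrm{polylog}\,n)$? By Theorem 4, a proof of such a lower bound would have to distinguish one input from several copies of it.
2. Does Theorem 2 hold for worst-case queries?
3. Do the upper bounds of Theorems 3 and 5 extend from sets to arbitrary required and forbidden substrings?
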